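\documentclass{elsart}

\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}
\begin{frontmatter}
\title{Optimal truncation of Euler's summation formula for path integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The first $p$ terms of Euler's summation formula for path integrals are designed to give convergence as $1/N^p$, where $N$ is the number of time slices. We find the best rate that the formula can reach for confining polynomial potentials of degree $m\ge4$. When $p$ and a coordinate cutoff grow suitably with $N$, the error falls as $\exp(-cN^{(m+2)/(m-2)})$, which is $\exp(-cN^3)$ for quartic oscillators. The bound holds for the whole distribution of discretized paths, and its prefactor is linear in the number of coupled oscillators. We also prove that no choice of level and cutoff improves the power of $N$ in the exponent.
\end{abstract}

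\begin{keyword}
Path integral \sep Effective action \sep Optimal truncation
\PACS 05.30.-d \sep 05.10.Ln \sep 03.65.Db
\end{keyword}
\end{frontmatter}

\section{Introduction}
\label{sec:intro}

Euclidean path integrals \cite{feynmanhibbs} turn questions about a quantum system into averages over random paths. This makes them a common language of quantum statistics and field theory, and the basis of Monte Carlo calculations for quantum liquids and crystals \cite{ceperley}. In most such calculations the time of propagation $T$ is cut into $N$ slices. Each slice carries a copy of the whole system, so it matters how large $N$ has to be for a given accuracy.

The simplest discretizations converge as $1/N$ or $1/N^2$, and gradient corrections give $1/N^4$ \cite{takahashiimada,chin}. Higher powers come from better short-time propagators \cite{makrimiller,predescu}. Bogojevi\'c, Bala\v z and Beli\'c \cite{prl05,euler} constructed a hierarchy of effective actions $S^{(p)}$ with error $1/N^p$ and recognized it as a generalization of Euler's summation formula. The hierarchy was extended to many-body systems \cite{manybody}, and a recursion relation has produced it up to $p=140$ for the quartic oscillator \cite{recursive}. Rigorous estimates of any fixed order are available in real time for potentials of at most quadratic growth \cite{fujiwara,nicolatrapasso}. Fast convergence has also been pursued through Richardson extrapolation \cite{koudjinan}, which uses weights of both signs. For analytic data, Gevrey bounds on the heat kernel expansion \cite{harge,lilitang} correspond to an error $e^{-c/\epsilon}$ in a single time step $\epsilon$.

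Two obstacles prevent one from simply letting $p$ grow. The expansion is only asymptotic, and the truncated actions can be unbounded from below \cite{ideals}. For the quartic oscillator, for instance, the term $-\epsilon^3V'^2/24$ makes the unrestricted integral of $e^{-S^{(3)}}$ infinite. A cutoff on the coordinates is therefore needed, and it brings an error of its own.

In the present paper we settle the competition between these errors for confining polynomial potentials of degree $m\ge4$. We prove that the actions of ref.~\cite{euler}, with a suitable level and cutoff, give a relative error of at most
\begin{equation}
\label{main}
C\,M\,T\exp\left[-c\,(N/T)^{\sigma}\right]\ ,\qquad \sigma=\frac{m+2}{m-2}\ ,
\end{equation}
for $M$ coupled oscillators. Since $\sigma>1$, this is smaller than any exponential in $N$. The weights stay positive and couple only neighbouring slices. The constants do not depend on $M$, and for thermal averages they do not depend on $T\ge1$. We also prove that no level and no cutoff gives a larger $\sigma$ for the distribution of paths. Section \ref{sec:ordinary} uses ordinary integrals to motivate the result. Sections \ref{sec:general} and \ref{sec:large} contain the estimates that lead to eq.~(\ref{main}) in section \ref{sec:optimal}. The lower bound is derived in section \ref{sec:limit}.

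\section{Optimal truncation for ordinary integrals}
\label{sec:ordinary}

Consider the trapezoidal sum for $\int_0^Tf\,dt$ with step $\epsilon=T/N$. After $p$ Euler corrections the remainder is at most $4(\epsilon/2\pi)^{2p}\int_0^T|f^{(2p)}|\,dt$ \cite{olver}. Suppose that $f$ is analytic, with $|f|\le F$, within a distance $\rho$ of the interval. Cauchy's inequality then bounds the remainder by
\begin{equation}
4TF\left(\frac{p\,\epsilon}{\pi\rho}\right)^{2p}\ .
\end{equation}
At fixed $p$ this is a power of $1/N$. If $p$ is the integer part of $\pi\rho/e\epsilon$, it is at most $4TFe^{-2p}$, which is exponentially small in $N$. To do better one needs a radius $\rho$ that grows with $N$.

For path integrals with $V\sim q^m$ there is such a radius. The frequency of motion at amplitude $R$ is about $R^{(m-2)/2}$, so a short-time expansion should be useful as long as $\epsilon^2R^{m-2}$ is small. A free path crosses a distance $R$ in one step with probability about $e^{-cR^2/\epsilon}$. An interacting path reaches $R$ at all with probability about $e^{-cR^{(m+2)/2}}$. For $R\sim\epsilon^{-2/(m-2)}$ both exponents are of order $\epsilon^{-\sigma}$. This counting is only a guide, and the following sections replace it with proofs.

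\section{General properties of the effective action}
\label{sec:general}

We consider $M$ particles or lattice sites with coordinates $x^i\in\mathbb R^d$, and put $D=Md$. With $\hbar$ and the masses set to one, the Hamiltonian is $\hat H=-\frac12\Delta+V$. The potential $V(x)=\sum_\alpha v_\alpha x^\alpha$ is a real polynomial of even degree $m\ge4$, with $V(0)=0$. We assume that each coordinate has a bounded total coupling,
\begin{equation}
\label{local}
\sum_\alpha\alpha_\mu|v_\alpha|\le\Lambda\ ,\qquad \mu=1,\ldots,D\ ,
\end{equation}
and that the terms of degree $m$ have the form
\begin{equation}
\label{confining}
\sum_{i=1}^MP_i(x^i)\ ,\qquad P_i(x^i)\ge\kappa|x^i|^m\ ,\qquad\kappa>0\ .
\end{equation}
For $M=1$ this allows every polynomial in $d$ variables with a positive definite leading part. It also allows anharmonic crystals and $\phi^4$ theory on a spatial lattice, with single or double wells, and with $\Lambda$ and $\kappa$ independent of $M$. We write $s=(m+2)/2$. The cube of radius $R$ is the set where every coordinate has modulus at most $R$.

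We treat two boundary conditions. \emph{Pinned} paths have $q_0=a$ and $q_N=b$ in a cube of fixed radius $r_0$. \emph{Periodic} paths have $q_N=q_0$, which is integrated over, and for them we take $T\ge1$. The letters $c$ and $C$ denote positive constants that may change from line to line. They depend only on $m,d,\kappa,\Lambda$, and for pinned paths also on $T$ and $r_0$. They never depend on $M$, $N$ or $p$.

Write the amplitude $A(x,y;t)=\langle x|e^{-t\hat H}|y\rangle$ as
\begin{equation}
A=A_0\,e^{-\Phi(x,y;t)}\ ,\qquad A_0=(2\pi t)^{-D/2}e^{-|x-y|^2/2t}\ .
\end{equation}
In the notation of ref.~\cite{euler}, $\Phi=tW^*$. Put $z=x-y$ and let $\nabla$ act on $z$ at fixed $y$. The Schr\"odinger equation becomes $\mathcal R[\Phi]=0$, where
\begin{equation}
\label{residual}
\mathcal R[\Phi]=\partial_t\Phi+\frac zt\cdot\nabla\Phi-\frac12\Delta\Phi+\frac12|\nabla\Phi|^2-V(y+z)\ .
\end{equation}
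As in ref.~\cite{recursive} we solve it by a formal power series in $t$. We sort the terms by the number $k$ of factors of $V$ and the number $l$ of loops:
\begin{equation}
\label{series}
\Phi\sim\sum_{k\ge1}\Phi_k\ ,\qquad \Phi_k=\sum_{l\ge0}t^{2k+l-1}\varphi_{kl}(z,y)\ .
\end{equation}
With $\varphi_{k,-1}=0$, the coefficients obey
\begin{align}
\label{recursion}
(2k+l-1+z\cdot\nabla)\,\varphi_{kl}={}&\delta_{k1}\delta_{l0}V(y+z)+\frac12\Delta\varphi_{k,l-1}\nonumber\\
&-\frac12\sum_{k'+k''=k}\ \sum_{l'+l''=l}\nabla\varphi_{k'l'}\cdot\nabla\varphi_{k''l''}\ .
\end{align}
The operator on the left multiplies $z^\alpha y^\beta$ by $2k+l-1+|\alpha|\ge k$, so there is a unique polynomial solution. By induction its degree is at most
\begin{equation}
\label{degree}
\nu_{kl}=k(m-2)+2-2l\le km\ .
\end{equation}
In particular, each $\Phi_k$ is a finite sum.

The level $p$ truncation $\Phi^{(p)}$ is obtained by rewriting eq.~(\ref{series}) in terms of $\delta=x-y$ and $\bar q=(x+y)/2$, and keeping the monomials $t^j\delta^\alpha\bar q^\beta$ with $j+|\alpha|/2\le p$. With $\epsilon=T/N$, the effective action of refs.~\cite{euler,recursive} is
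\begin{equation}
S_N^{(p)}=\sum_{n=0}^{N-1}\left(\frac{|q_{n+1}-q_n|^2}{2\epsilon}+\Phi^{(p)}(q_{n+1},q_n;\epsilon)\right)\ .
\end{equation}
For example, in one dimension eq.~(\ref{recursion}) gives $\varphi_{10}=V$, $\varphi_{11}=V''/12$ and $\varphi_{20}=-V'^2/24$ at $z=0$, in agreement with ref.~\cite{euler}.

We need the growth of $\varphi_{kl}$ in a norm that does not see the size of the system. Majorants of this kind were used by Brydges and Kennedy \cite{brydgeskennedy} for the Mayer series. For $f=\sum f_{\alpha\beta}z^\alpha y^\beta$ define
\begin{equation}
\|f\|=\max\Big\{\frac{|f_{00}|}{D}\ ,\ \max_\mu\sum_{\alpha,\beta}(\alpha_\mu+\beta_\mu)|f_{\alpha\beta}|\Big\}\ .
\end{equation}
Eq.~(\ref{local}) gives $\|V(y+z)\|\le2^m\Lambda$. If $f$ and $g$ have degrees at most $\nu$ and $\nu'$, then
\begin{equation}
\label{norms}
\|\Delta f\|\le\nu^2\|f\|\ ,\qquad\|\nabla f\cdot\nabla g\|\le(\nu+\nu')\|f\|\,\|g\|\ .
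\end{equation}
Indeed, $\Delta$ turns a monomial into monomials of total coefficient at most $\nu^2$ and raises no exponent. For the product, the $\mu$-th sum in the norm is at most
\[
\sum_{\mu'}\sum_{\alpha,\beta}\sum_{\alpha',\beta'}\alpha_{\mu'}\alpha'_{\mu'}
\left[(\alpha_\mu+\beta_\mu)+(\alpha'_\mu+\beta'_\mu)\right]|f_{\alpha\beta}|\,|g_{\alpha'\beta'}|\ .
\]
For the first term in the bracket, the sum over $\alpha',\beta'$ gives at most $\|g\|$, the sum over $\mu'$ at most $\nu$, and the remaining sum at most $\|f\|$. The second term is treated symmetrically. Finally, the constant terms of $\Delta f$ and $\nabla f\cdot\nabla g$ are sums of $D$ contributions, bounded by $\|f\|$ and $\|f\|\,\|g\|$ respectively.

Put $\Theta_{kl}=\|\varphi_{kl}\|/(m^2k)^l$. Eqs.~(\ref{recursion}), (\ref{degree}) and (\ref{norms}), together with $k',k''\le k$, give
\begin{equation}
\Theta_{kl}\le2^m\Lambda\,\delta_{k1}\delta_{l0}+\frac12\Theta_{k,l-1}+\frac m2\sum\Theta_{k'l'}\Theta_{k''l''}\ .
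\end{equation}
The finite sums $\Theta_k=\sum_l\Theta_{kl}$ therefore satisfy
\[
\Theta_k\le2^{m+1}\Lambda\,\delta_{k1}+m\sum_{k'+k''=k}\Theta_{k'}\Theta_{k''}\ .
\]
This is the recursion of the Catalan numbers, which grow no faster than $4^k$. Hence
\begin{equation}
\label{growth}
\|\varphi_{kl}\|\le K^k(m^2k)^l\ ,\qquad K=2^{m+3}m\Lambda\ .
\end{equation}
The factorial growth is confined to the number of loops, and each loop lowers the degree by two.

We now fix the cutoff $R$ and the level $p$ through
\begin{equation}
\label{choice}
r=3R=(16K\epsilon^2)^{-1/(m-2)}\ ,\qquad h=\frac{\epsilon}{r^2}\ ,\qquad p=\left\lfloor\frac1{2m^2h}\right\rfloor\ .
\end{equation}
We take $\epsilon$ small enough that $r\ge1$ and $p\ge1$. Note that $p$, $1/h$, $R^2/\epsilon$ and $R^s$ all lie between $c\epsilon^{-\sigma}$ and $C\epsilon^{-\sigma}$.

Let $z$ and $y$ be in the cube of radius $r$. The moduli of the monomials of a polynomial $f$ of degree at most $\nu$ then add up to at most $2D\|f\|r^\nu$, and $|\partial_\mu f|\le\|f\|r^{\nu-1}$. For $k\le p$,
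\[
\epsilon^{2k+l-1}K^k(m^2k)^l\,r^{\nu_{kl}}=\frac{16^{-k}}{h}(m^2kh)^l\le\frac{16^{-k}2^{-l}}{h}\ .
\]
Summing over $l$ we find, for $t\le\epsilon$,
\begin{equation}
\label{terms}
|\Phi_k|\le\frac{4D}{h}\,16^{-k}\ ,\qquad|\partial_\mu\Phi_k|\le\frac{2r}{\epsilon}\,16^{-k}\ .
\end{equation}
The first bound holds even if every monomial is replaced by its modulus.

It is convenient to work with $\Psi=\sum_{k\le p}\Phi_k$. Its residual is
\[
\mathcal R[\Psi]=\frac12\sum_{k',k''\le p,\ k'+k''>p}\nabla\Phi_{k'}\cdot\nabla\Phi_{k''}\ .
\]
In the same region eq.~(\ref{terms}) therefore gives
\begin{equation}
\label{psi}
\epsilon\,|\partial_\mu\Psi|\le\frac{2r}{15}\le\frac R2\ ,\qquad
\epsilon\,|\mathcal R[\Psi]|\le\frac{2D}h\sum_{k>p}k\,16^{-k}\le\frac Dh\,8^{-p}\ .
\end{equation}

It remains to compare $\Psi$ with $\Phi^{(p)}$. By eq.~(\ref{degree}), a monomial $t^j\delta^\alpha\bar q^\beta$ of $\Phi_k$ has $k\le j+|\alpha|/2\le sk$. Thus $\Phi^{(p)}$ contains all of $\Phi_k$ for $k\le p/s$ and none of it for $k>p$. If $x$ and $y$ lie in the cube of radius $R$, each coordinate satisfies $|\delta_\mu|\le2R$ and $|\bar q_\mu|+|\delta_\mu|/2\le2R$. The bound on the moduli of monomials therefore survives the substitution $z=\delta$, $y=\bar q-\delta/2$. At $t=\epsilon$ we get
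\begin{equation}
\label{difference}
|\Psi-\Phi^{(p)}|\le\frac{4D}h\sum_{k>p/s}16^{-k}\le\frac{5D}h\,16^{-p/s}\ .
\end{equation}

\section{General properties of large paths}
\label{sec:large}

Next we estimate what is lost through the cutoff. Let $\mathbb P$ be the normalized Feynman--Kac measure \cite{simon} on continuous paths $\omega=(\omega^1,\ldots,\omega^M)$, and let $\mathbb E$ be its expectation. We have to bound the probability of leaving the cube of radius $R$ without paying an exponential in $M$ or $T$.

We begin with one site. Let $d\omega$ be the free measure on its paths. For pinned paths this is a Brownian bridge. For periodic paths it is the bridge from $a$ to $a$, integrated with $(2\pi T)^{-d/2}da$. Put $Y=\int_0^T|\omega|^mdt$ and $\omega_*=\max_t|\omega(t)|$.

For large $\rho$, divide $[0,T]$ into equal intervals with length between $\ell/2$ and $\ell$, where $\ell=\rho^{-(m-2)/2}$. Suppose that $\omega_*\ge\rho$, and look at an interval that contains the maximum. If $|\omega|\ge\rho/2$ throughout it, then $Y\ge c\rho^m\ell=c\rho^s$. Otherwise the path changes by more than $\rho/2$ within that interval.

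Write the bridge as $a+(b-a)t/T+B_t-tB_T/T$, with $B$ a Brownian motion. Gaussian tail bounds show that such a change on a given interval has probability at most $Ce^{-c\rho^2/\ell}=Ce^{-c\rho^s}$. The end points enter this bound only through $|b-a|$. The number of intervals is polynomial in $\rho$, so the bridge average of $e^{-\kappa Y/2}$ over the event $\omega_*\ge\rho$ is at most $Ce^{-c\rho^s}$. Now sum over the shells $\rho\le\omega_*<\rho+1$, noting that a periodic path in such a shell starts in a ball of radius $\rho+1$. For some $\gamma>0$ we obtain
\begin{equation}
\label{onesite}
\int d\omega\,\exp\left(-\frac\kappa2Y+2\gamma\,\omega_*^s\right)\le C\ .
\end{equation}
We use this for pinned paths, and for periodic paths with periods in $[\frac12,1]$, where the constants are uniform.

For a general period $T\ge1$, cut $[0,T]$ into $J=2\lceil T\rceil$ equal blocks. Their length lies in $[\frac14,\frac12]$. For pinned paths use a single block, $J=1$. Let $\Xi$ be the sum over blocks of the maximum of $|\omega|^s$ on the block. Then, for any fixed $C'>0$,
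\begin{equation}
\label{blocks}
\int d\omega\,e^{-\kappa Y/2+\gamma\Xi}\le C^J\ ,\qquad\int d\omega\,e^{-C'Y}\ge c^J\ .
\end{equation}
For pinned paths these follow from eq.~(\ref{onesite}) and Jensen's inequality. For periodic paths the first integral is ${\rm Tr}\,\hat O^J$, where $\hat O$ is the symmetric integral operator of one block. We have ${\rm Tr}\,\hat O^J\le({\rm Tr}\,\hat O^2)^{J/2}$, and eq.~(\ref{onesite}) bounds ${\rm Tr}\,\hat O^2$. The second integral is a partition function, so it is at least $e^{-TE_0}$, with $E_0$ the ground state energy in the potential $C'|x|^m$.

To pass to $M$ sites we use the conditional moment argument of Kozitsky and Pasurek \cite{kozitskypasurek}. Let $U_i$ be the sum of the monomials of $V$ of degree less than $m$ that involve $x^i$. By eq.~(\ref{local}), their coefficients have total modulus at most $d\Lambda$. By the inequality of arithmetic and geometric means, a monomial of degree $\nu$ is bounded by a weighted average of the $|x^j|^\nu$. For $\nu<m$, each $|x^j|^\nu$ is at most a constant plus an arbitrarily small multiple of $|x^j|^m$. Hence there are numbers $\pi_{ij}\ge0$ such that
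\begin{equation}
|U_i(x)|\le C+\frac\kappa{16}\sum_j\pi_{ij}|x^j|^m\ ,\qquad\sum_j\pi_{ij}=1\ .
\end{equation}
We also have $P_i(x^i)\le d\Lambda|x^i|^m$.

Let $Y_i$ and $\Xi_i$ refer to $\omega^i$, and put
\[
F_i=e^{\kappa Y_i/4+\gamma\Xi_i}\ ,\qquad u_i=\frac\kappa{16}\sum_{j\ne i}\pi_{ij}Y_j\ .
\]
Given the other paths, $\omega^i$ has a density proportional to $\exp[-\int(P_i+U_i)\,dt]$ with respect to $d\omega$. By eq.~(\ref{blocks}), the integral of $F_i$ against this weight is at most $C^Je^{u_i}$, while the integral of the weight itself is at least $c^Je^{-u_i}$. Using the convexity of the exponential,
\begin{equation}
\mathbb E\,[F_i\,|\,\omega^j,\ j\ne i]\le C^Je^{2u_i}\le C^J\Big(\sum_j\pi_{ij}F_j\Big)^{1/2}\ .
\end{equation}
Averaging gives $\bar F\le C^J\bar F^{1/2}$ for $\bar F=\max_i\mathbb EF_i$. The number $\bar F$ is finite by eq.~(\ref{blocks}), because $V-\frac{3\kappa}4\sum_j|x^j|^m$ is bounded from below. Therefore
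\begin{equation}
\label{moment}
\mathbb E\,e^{\gamma\Xi_i}\le\bar F\le C^{2J}\ .
\end{equation}

For periodic paths we remove the power of $J$ by a chessboard estimate \cite{fils}. Let $\hat O_i$ be the Feynman--Kac operator of the full system for one block, with the factor $\exp(\gamma\max|\omega^i|^s)$ inserted. It is symmetric, and $J$ is even. With $Z={\rm Tr}\,e^{-T\hat H}$, H\"older's inequality for traces gives
\[
\frac1Z\,{\rm Tr}\left(\hat O_i\,e^{-(T-T/J)\hat H}\right)\le\left(\frac{{\rm Tr}\,\hat O_i^J}Z\right)^{1/J}=\left(\mathbb E\,e^{\gamma\Xi_i}\right)^{1/J}\le C^2\ .
\]
The left side is the expectation of $\exp(\gamma\max|\omega^i|^s)$ on any one block. For pinned paths the same bound is eq.~(\ref{moment}) itself. Applying Markov's inequality and summing over sites and blocks, we find in both cases
\begin{equation}
\label{tail}
\mathbb P\,(\omega\mbox{ leaves the cube of radius }R)\le C\,M\,T\,e^{-\gamma R^s}\ .
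\end{equation}

\section{Optimal truncation for path integrals}
\label{sec:optimal}

We first show that $\Phi^{(p)}$ describes a single time step. Let $x$ and $y$ lie in the cube of radius $R$. Let $X_t$ be the Brownian bridge from $x$ to $y$ in time $\epsilon$, which solves
\begin{equation}
\label{bridge}
dX_t=-\frac{X_t-y}{\epsilon-t}\,dt+dB_t\ .
\end{equation}
Denote by $\tau$ the first time at which some coordinate of $X$ reaches $\pm2R$, with $\tau=\infty$ if this does not happen. The amplitude restricted to paths with $\tau=\infty$ is
\begin{equation}
A^R(x,y;\epsilon)=A_0\,\Big\langle e^{-\int_0^\epsilon V(X_t)dt}\,\mathbf 1_{\tau=\infty}\Big\rangle\le A(x,y;\epsilon)\ .
\end{equation}

We use $\Psi$ to change the drift of the bridge, as Elworthy and Truman \cite{elworthytruman} did with the classical action. Apply It\^o's formula to $\Psi(X_t,y;\epsilon-t)$, which is a polynomial that vanishes at $t=\epsilon$. With eq.~(\ref{residual}) this gives
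\begin{equation}
\label{ito}
-\int_0^\epsilon V\,dt=-\Psi(x,y;\epsilon)+\int_0^\epsilon\mathcal R[\Psi]\,dt-\int_0^\epsilon\nabla\Psi\cdot dB-\frac12\int_0^\epsilon|\nabla\Psi|^2dt\ .
\end{equation}
Up to time $\tau$ the difference $X_t-y$ stays in the cube of radius $3R=r$, so eq.~(\ref{psi}) applies. In particular $\nabla\Psi$ is bounded. The exponential of the last two terms, stopped at $\tau$, is thus the density of a probability measure $\mathbb Q$, and
\begin{equation}
\label{girsanov}
A^R=A_0\,e^{-\Psi}\,\Big\langle e^{\int_0^\epsilon\mathcal R[\Psi]dt}\,\mathbf 1_{\tau=\infty}\Big\rangle_{\mathbb Q}\ .
\end{equation}

By Girsanov's theorem, under $\mathbb Q$ eq.~(\ref{bridge}) acquires the extra drift $-\nabla\Psi$ until time $\tau$. Its solution is
\[
X_t=x+(y-x)\frac t\epsilon+\zeta_t-\int_0^{\min(t,\tau)}\frac{\epsilon-t}{\epsilon-t'}\,\nabla\Psi\,dt'\ ,
\]
where $\zeta$ is a standard bridge from $0$ to $0$. The straight line stays in the cube of radius $R$. By eq.~(\ref{psi}), each coordinate of the integral has modulus at most $R/2$. So $\tau<\infty$ requires some coordinate of $\zeta$ to reach $\pm R/2$, and the reflection principle gives $\mathbb Q(\tau<\infty)\le2De^{-R^2/2\epsilon}$.

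Inserting this and eqs.~(\ref{psi}) and (\ref{difference}) into eq.~(\ref{girsanov}), we obtain
\begin{equation}
\label{onestep}
\left|\ln\frac{A_0\,e^{-\Phi^{(p)}}}{A^R}\right|\le\eta_1\equiv C\,M\,e^{-c\epsilon^{-\sigma}}\ ,
\end{equation}
provided that $\eta_1\le1$.

We can now put the $N$ steps together. The exact and the truncated weights of a discretized path are
\begin{equation}
w=\prod_{n=0}^{N-1}A(q_{n+1},q_n;\epsilon)\ ,\qquad w^{(p)}_R=(2\pi\epsilon)^{-ND/2}\,\chi_R\;e^{-S_N^{(p)}}\ .
\end{equation}
Here $\chi_R$ is one if all the $q_n$ lie in the cube of radius $R$, and zero otherwise. The integral $\mathcal Z=\int w\,dq$ is the continuum amplitude for pinned paths and the partition function for periodic paths. In the pinned case we take $\epsilon$ small enough that $R\ge r_0$.

Consider the intermediate weight $w_R=\chi_R\prod_nA^R(q_{n+1},q_n;\epsilon)\le w$. Its integral includes every continuous path that stays in the cube of radius $R$. By eq.~(\ref{tail}),
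\[
\int(w-w_R)\,dq\le\mathcal Z\,CMTe^{-\gamma R^s}\ .
\]
If $N\eta_1\le1$, eq.~(\ref{onestep}) gives $|w_R^{(p)}-w_R|\le2N\eta_1w_R$. We add the two errors, use $R^s\ge c\epsilon^{-\sigma}$, and absorb the factor $1/\epsilon$ of $N=T/\epsilon$ by decreasing $c$. This proves the main result.

\emph{Let $V$ satisfy eqs.~(\ref{local}) and (\ref{confining}), and choose $R$ and $p$ by eq.~(\ref{choice}). There are constants $c,C,\epsilon_0>0$ such that}
\begin{equation}
\label{upper}
\frac1{\mathcal Z}\int\left|w_R^{(p)}-w\right|dq\le C\,M\,T\exp\left(-c\,\epsilon^{-\frac{m+2}{m-2}}\right)
\end{equation}
\emph{whenever $\epsilon\le\epsilon_0$ and the right side is at most one. The constants depend only on $m,d,\kappa,\Lambda$, and for pinned paths also on $T$ and $r_0$.}

Eq.~(\ref{upper}) bounds the relative error of the amplitude and of the partition function. It also bounds the total variation distance between the normalized weights, and hence the errors of all bounded observables of the $q_n$ at once. For the anharmonic oscillator studied in ref.~\cite{euler} it reads
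\begin{equation}
A(a,b;T)=A_N^{(p)}(a,b;T)\left[1+O\big(e^{-cN^3}\big)\right]\ ,\qquad p\propto N^3\ ,\quad R\propto N\ .
\end{equation}
For a quartic crystal of $M$ sites at inverse temperature $T\ge1$, an accuracy $\eta\le1$ is reached as soon as
\begin{equation}
\label{slices}
N\ge C\,T\left[\ln(2MT/\eta)\right]^{1/3}\ .
\end{equation}
No spectral gap or weak coupling has been assumed.

The confinement condition (\ref{confining}) was used only for eq.~(\ref{tail}). If a fixed polynomial $V$ is merely bounded from below, pinned paths obey the Gaussian bound $Ce^{-cR^2}$ instead. The same argument then gives the error $C\exp(-cN^{4/(m-2)})$, with constants that depend on $V$, $D$, $T$ and the end points.

\section{Limit of accuracy of the summation formula}
\label{sec:limit}

We now show that the exponent in eq.~(\ref{upper}) cannot be raised. Take $M=1$ and pinned paths, with $V$, $a$, $b$ and $T$ fixed. Let $\tilde w$ equal a positive constant times $e^{-S_N^{(p)}}$ on some measurable set of paths, and zero elsewhere. The level $p\ge1$, the constant and the set are arbitrary. The idea is that very high accuracy forces $\Phi^{(p)}$ to stay moderate at large distances, where its leading term is too big.

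Put $\rho=L\epsilon^{-2/(m-2)}$, so that $\rho^s=L^s\epsilon^{-\sigma}$. The number $L\ge2$ will be fixed at the end, and the constants below do not depend on it. We take $N$ large. For any piecewise linear path $\xi$ from $y$ to $x$, shifting the bridge by $\xi$ and using Jensen's inequality gives
\begin{equation}
\label{jensen}
A(x,y;\epsilon)\ge(2\pi\epsilon)^{-d/2}\exp\left[-\int_0^\epsilon\Big(\frac12|\dot\xi|^2+\big\langle V(\xi+\zeta)\big\rangle\Big)dt\right]\ .
\end{equation}
Here $\langle V(\xi+\zeta)\rangle\le C(1+|\xi|^m)$. For $x$ and $y$ in the cube of radius $\rho$, let $\xi$ run to the origin in time $\rho^{-(m-2)/2}\le\epsilon/2$, rest there, and leave for $x$ in the same time. The integral in eq.~(\ref{jensen}) is then at most $C\rho^s$. Since also $\Phi\ge\epsilon\inf V$, in this cube we have
\begin{equation}
\label{exactbound}
A\ge(2\pi\epsilon)^{-d/2}e^{-C\rho^s}\ ,\qquad|\Phi|\le C\rho^s\ .
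\end{equation}

Let $\mathcal B$ be the box of paths in which $q_1,q_2,q_3$ range over the cube of radius $\rho$, while each coordinate of $q_4,\ldots,q_{N-1}$ is within $\sqrt\epsilon$ of the corresponding coordinate of $a+(b-a)n/N$. Eq.~(\ref{exactbound}) applies to the first four steps. For each of the other $N-4$ steps, eq.~(\ref{jensen}) with a straight path gives $A\ge c\epsilon^{-d/2}$. These powers of $\epsilon$ are compensated by the volume $|\mathcal B|$. Using $N\le C\rho^s$ we find
\begin{equation}
|\mathcal B|\,\min_{\mathcal B}w\ge\mathcal Z\,e^{-C_0\rho^s}
\end{equation}
for some constant $C_0$.

Suppose now that
\begin{equation}
\label{suppose}
\frac1{\mathcal Z}\int|\tilde w-w|\,dq\le\frac14\,e^{-C_0\rho^s}\ .
\end{equation}
Then the mean of $|\tilde w/w-1|$ over $\mathcal B$ is at most $1/4$. We can fix $q_4,\ldots,q_{N-1}$ so that the same is true of the mean over $(q_1,q_2,q_3)$. It follows that $|\ln(\tilde w/w)|\le\ln2$ on a set $E$ filling at least half of this $3d$-dimensional cube. The kinetic terms cancel in $\tilde w/w$. By eq.~(\ref{exactbound}), for a suitable constant the polynomial
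\begin{equation}
G(q_1,q_2,q_3)=\sum_{n=0}^3\Phi^{(p)}(q_{n+1},q_n;\epsilon)-{\rm const}
\end{equation}
satisfies $|G|\le C\rho^s$ on $E$.

Let $k=\lfloor(p+1)/2\rfloor$. Since $\Phi^{(p)}$ contains no power of $t$ above $p$, eq.~(\ref{degree}) shows that $G$ has degree at most $\nu=k(m-2)+2$. We use the Remez inequality of Brudnyi and Ganzburg \cite{brudnyiganzburg}: for a convex body $\mathcal C\subset\mathbb R^n$, a subset $E$ of positive measure and a polynomial $G$ of degree at most $\nu$,
\[
\sup_{\mathcal C}|G|\le\left(4n|\mathcal C|/|E|\right)^\nu\sup_E|G|\ .
\]
In our case it gives $|G|\le C(24d)^\nu\rho^s$ on the whole cube. Taking the difference $G(x,x,x)-G(x,x,q_4)$, we conclude that
\begin{equation}
\label{diagonal}
\left|\Phi^{(p)}(x,x;\epsilon)-\Phi^{(p)}(q_4,q_4;\epsilon)\right|\le C(24d)^\nu\rho^s
\end{equation}
for all $x$ in the cube of radius $\rho$.

On the other hand, the part of degree $\nu$ of $\Phi^{(p)}(x,x;\epsilon)$ is $\epsilon^{2k-1}\varphi_{k0}(0,x)$, computed with $V$ replaced by its leading part $P$. We bound it from below along one direction. Let the unit vector $\mathbf e$ maximize $P$ on the unit sphere, and put $\lambda=P(\mathbf e)>0$. On the line spanned by $\mathbf e$, the gradient of $P$ is parallel to $\mathbf e$.

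By induction on $k$, the same holds for $\nabla\varphi_{k0}$ when $z$ and $y$ are on this line. Indeed, $\nabla(\nabla f\cdot\nabla g)=(\nabla f\cdot\nabla)\nabla g+(\nabla g\cdot\nabla)\nabla f$ then involves only derivatives along $\mathbf e$ of vectors parallel to $\mathbf e$. The inverse of $j+z\cdot\nabla$, which is $f\mapsto\int_0^1u^{j-1}f(uz,y)\,du$, preserves the property as well. On this line, eq.~(\ref{recursion}) with $l=0$ is therefore one-dimensional. The functions $f_k(z)=(-1)^{k-1}\varphi_{k0}(z\mathbf e,\mathbf e)$ of a real variable $z$ obey
\begin{equation}
\label{trees}
(2k-1+z\partial_z)f_k=\delta_{k1}\lambda(1+z)^m+\frac12\sum_{k'+k''=k}f'_{k'}f'_{k''}\ .
\end{equation}

All Taylor coefficients here are non-negative, so they can only decrease if $(1+z)^m$ is replaced by $(1+z)^2$. After this replacement, eq.~(\ref{trees}) is the expansion of the Hamilton--Jacobi equation of a harmonic oscillator with frequency $\varpi=\sqrt{2\lambda}$. Its classical action from $1$ to $1$ is $\varpi\tanh(\varpi t/2)$. From $\tanh u=\sum_{n\ {\rm odd}}8u/(n^2\pi^2+4u^2)$, with $n>0$, the term $n=1$ alone gives
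\begin{equation}
f_k(0)\ge4\left(2\lambda/\pi^2\right)^k\ .
\end{equation}

By Chebyshev's theorem, a monic polynomial of degree $\nu$ reaches the modulus $2(\rho/2)^\nu$ somewhere on $[-\rho,\rho]$. We apply this to the polynomial in eq.~(\ref{diagonal}) along $\mathbf e$. Since $\epsilon^{2k-1}\rho^\nu=L^\nu\epsilon^{-\sigma}$, the powers of $\epsilon$ cancel and we are left with
\begin{equation}
8\left(2\lambda/\pi^2\right)^k(L/2)^\nu\le C(24d)^\nu L^s\ .
\end{equation}
As $k\le\nu$, this implies $(cL)^\nu\le CL^s$. But $\nu\ge m>s$, so for one sufficiently large $L$ the inequality fails for every $p$. With this $L$, eq.~(\ref{suppose}) is impossible, and we have proved the converse of eq.~(\ref{upper}).

\emph{Let $M=1$, let $V$ satisfy eq.~(\ref{confining}), and fix $a$, $b$ and $T$. There are $C$ and $N_0$ such that, for all $N\ge N_0$, every level $p$, every cutoff region and every normalization,}
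\begin{equation}
\label{lower}
\frac1{\mathcal Z}\int|\tilde w-w|\,dq\ge\exp\left(-C\,N^{\frac{m+2}{m-2}}\right)\ .
\end{equation}

The dependence on the size of the system is sharp too. Take $M$ uncoupled copies of this oscillator, with a cubic cutoff. By eq.~(\ref{recursion}) the effective action is additive, so both normalized weights are products. Let $\eta_0$ be their total variation distance for one copy. The overlap $\int\sqrt{ff'}$ of two probability densities at distance $\eta_0$ lies between $1-\eta_0$ and $\sqrt{1-\eta_0^2}$, and it is multiplicative under products. The distance for $M$ copies is therefore at least $1-e^{-M\eta_0^2/2}$. To make it smaller than $\eta\le1/2$ one needs $\eta_0^2\le4\eta/M$. For $N\ge N_0$, eq.~(\ref{lower}) then forces
\begin{equation}
N\ge c\left[\ln(M/\eta)\right]^{(m-2)/(m+2)}\ .
\end{equation}
At fixed $T$ this agrees, up to a constant factor, with the number of slices that suffices by eq.~(\ref{upper}).

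In summary, for confining polynomial potentials the power law of the generalized Euler formula can be replaced by the rate $\exp(-cN^{(m+2)/(m-2)})$, and this is the best power of $N$ in the exponent that its truncations allow. For quartic systems the number of slices grows as the cube root of the logarithm of system size over error. The result counts slices and not arithmetic operations, since the action becomes longer as $p$ grows. At fixed $D$ it is a polynomial of degree $O(p)$, so its number of terms is bounded by a power of $\ln(1/\eta)$. The lower bound concerns the distribution of paths, and a single amplitude may be more accurate through a cancellation of errors. The optimal constant $c$ and the corresponding rate in real time are not determined here.

\end{document}
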